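\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[The unramified inverse Galois problem]{The unramified inverse Galois problem over most imaginary quadratic fields}
\author{Claude}
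\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson and Schlank found a finite group which is not an unramified Galois group over an infinite family of imaginary quadratic fields, although its maximal solvable quotient is. Their family has density zero. We show that the density can be made arbitrarily close to one. For every odd prime power $q$ and every $\delta>0$ we construct an extension $G$ of a $2$-group $H$ by a direct power of $\PSL(2,q^2)$ such that, over a proportion at least $1-\delta$ of all imaginary quadratic fields, $H$ is an unramified Galois group and $G$ is not. The result is unconditional. The proof combines the cup product obstruction with first and second moment estimates for quadratic equations attached to the R\'edei matrix.
\end{abstract}
\maketitle

\section{Introduction}

If every solvable quotient of a finite group $G$ is the Galois group of an unramified extension of a number field $K$, how often can $G$ itself fail to be one? For a single $K$ such groups are easy to find, since $K$ has only finitely many unramified extensions of each degree. The problem is to find one $G$ that works for many $K$. Write $\Gamma_K^{ur}$ for the Galois group of the maximal unramified extension of $K$, and $G^{sol}$ for the maximal solvable quotient of $G$.

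\begin{definition}
A finite group is \emph{unramified over} $K$ if it is a quotient of $\Gamma_K^{ur}$. The field $K$ \emph{separates} $G$ if $G^{sol}$ is unramified over $K$ and $G$ is not.
\end{definition}

Carlson and Schlank \cite{CS} attached an obstruction in $H^3$ to embedding problems with perfect kernel. They deduced that infinitely many imaginary quadratic fields separate $\Aut(\PSL(2,q^2))$ for $q$ an odd prime. (For a general odd prime power their argument applies to the subgroup $\PGL(2,q^2)\rtimes\ZZ/2\ZZ$.) Their criterion asks that $a^2\cup b\ne0$ for all distinct non-zero classes $a,b\in H^1(\Spec\mathcal O_K,\FF)$. This forces the class group to have $2$-rank at most two, so it holds only on a set of density zero. Here and below, densities refer to imaginary quadratic fields ordered by absolute discriminant. Our main result is the following.

\begin{theorem}\label{thm:main}
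Let $q$ be an odd prime power and $\delta>0$. There is a finite group $G$, an extension of a $2$-group by a direct power of $\PSL(2,q^2)$, such that the imaginary quadratic fields separating $G$ have lower density at least $1-\delta$.
\end{theorem}

The order of $G$ can be taken polynomial in $1/\delta$, as the next statement shows. It implies Theorem \ref{thm:main}.

\begin{theorem}\label{thm:quant}
For every sufficiently large integer $h$ there is a group $H$ of order $2^{4h}$ and, for every odd prime power $q$, an extension
\[1\to\PSL(2,q^2)^{13h-1}\to G\to H\to1\]
with the following properties.
\begin{enumerate}
\item $H=G^{sol}$ is unramified over a set of imaginary quadratic fields of lower density at least $1-6(2/3)^h$.
\item $G$ is unramified over a set of upper density at most $2^{-h}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The supremum over $G$ of the lower density of fields separating $G$ is therefore $1$. We do not decide whether a single group attains it. We also obtain no new information on $\Aut(\PSL(2,q^2))$ itself, and the group $H$ is found by a probabilistic argument.
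\end{remark}

Let us sketch the proof. To exclude $G$ one has to obstruct every surjection $\Gamma_K^{ur}\to H$. For $H=(\ZZ/2\ZZ)^2$ and a typical $K$ there are too many of them. We therefore want a $2$-group $H$ whose realizations are few, up to central twists, and which is nevertheless almost always realized. We take a central extension of $V=\FF^{2h}$ defined by $2h$ quadratic forms. A map $\Gamma_K^{ur}\to V$ amounts to a colouring of the ramified primes by elements of $V$, and it lifts to $H$ when $2h$ equations hold at each prime. The choices and the equations balance, so the expected number of solutions is bounded. Among the forms we include $h-1$ of the shape $xy$, and each of these raises our lower bound for the expectation by a factor $3/2$. Another $h$ forms are generic. They ensure that no degenerate type of colouring has too many solutions and that the second moment is under control. Finally, $G$ imposes so many cup product conditions that, for most $K$, no solution satisfies them all.

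The ring structure computed in \cite{CS} was extended to all number fields and to coefficients $\ZZ/n\ZZ$ by Ahlqvist and Carlson \cite{AC}. Chung, Kim, Kim, Park and Yoo \cite{CKKPY} obstructed further embedding problems by means of arithmetic Chern--Simons invariants. Maire \cite{Ma} combined the cup product formula of \cite{CS} with Gerth's densities \cite{Ge} to study $2$-adic analytic quotients of $\Gamma_K^{ur}$. Sawin and Wood \cite{SW} study the distribution of unramified Galois groups together with their Artin--Verdier class; for quadratic fields their work concerns quotients of odd order. We know of no earlier proof that a fixed group is separated by a positive proportion of imaginary quadratic fields.

Our counting is closest to that of Fouvry and Kl\"uners \cite{FK} for $4$-ranks, and of Alberts and Klys \cite{AK,Kl} for unramified $2$-extensions which are Galois over $\QQ$. The passage to a random R\'edei matrix follows Kane \cite{Ka} and Smith \cite{Sm}. The second moment argument is modelled on the one for strictly balanced subgraphs of random graphs \cite[Ch.~3]{JLR}.

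\subsection{Organization}
In Section \ref{sec:emb} we define the groups and express the relevant embedding problems through Legendre symbols. In Section \ref{sec:main} we prove Theorem \ref{thm:quant} from two propositions whose proofs are deferred. The first, on the distribution of Legendre symbols, is proved in Section \ref{sec:leg}. The second, which supplies the quadratic forms, is proved in Section \ref{sec:forms}.

\section{Embedding problems attached to quadratic forms}\label{sec:emb}

Let $V$ be a finite $\FF$-vector space and $W$ a space of quadratic forms on $V$. Let $Q:V\to W^\vee$ be the evaluation map, and write $b_f$ for the polar form of $f$. For $s_i\in\FF$ and $c_i\in V$, expanding gives
\begin{equation}\label{eq:id}
\sum_{i<j}s_is_jf(c_i-c_j)=f\Big(\sum_is_ic_i\Big)+\Big(\sum_is_i\Big)\sum_is_if(c_i).
\end{equation}
Recall that $H^2(V,\FF)$ is the space of quadratic forms on $V$. Let $H$ be the central extension of $V$ by $W^\vee$ whose squaring map is $Q$. Since $Q(V)$ spans $W^\vee$, this subgroup is the Frattini subgroup of $H$. Hence any lift to $H$ of a surjection onto $V$ is surjective.

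We use two results of Carlson and Schlank.
\begin{itemize}
\item[(A)] \cite[\S2]{CS} For every odd prime power $q$ there is an extension $M(q^2)$ of $\FF$ by $\PSL(2,q^2)$ with non-zero obstruction class. Consequently, if a character $x:\Gamma\to\FF$ of a profinite group lifts to $M(q^2)$, then $x^3=0$ in $H^3(\Gamma,\FF)$.
\item[(B)] \cite[Theorem 1.2]{CS} Let $K$ be totally imaginary and let $x,y\in H^1(\Spec\mathcal O_K,\FF)$, with $y$ corresponding to $K(\sqrt d)$ and $(d)=\mathfrak d^2$. Then $x^2y\in H^3(\Spec\mathcal O_K,\FF)=\FF$ is the value of $x$ on the Artin symbol of $\mathfrak d$.
\end{itemize}
For a set $\cX$ of non-zero linear forms on $V$, put
\[G(\cX)=\{(\gamma,(\gamma_x))\in H\times M(q^2)^{\cX}:\ \gamma_x\text{ maps to }x(\gamma)\in\FF\text{ for all }x\in\cX\}.\]
This is an extension of $H$ by the perfect group $\PSL(2,q^2)^{\cX}$, so $G(\cX)^{sol}=H$.

Now let $K$ be imaginary quadratic. Factor its discriminant into prime discriminants, $D=D_1\cdots D_n$, and assume $n\ge2$. Let $p_i$ be the prime dividing $D_i$, and let $\chi_i:\Gal(\overline\QQ/\QQ)\to\FF$ be the character of $\QQ(\sqrt{D_i})$. Define $\eps_i,r_{ij}\in\FF$ by
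\[(-1)^{\eps_i}=\operatorname{sign}D_i,\qquad(-1)^{r_{ij}}=\Big(\frac{D_j}{p_i}\Big)\quad(i\ne j).\]
Then $\sum\eps_i=1$. Quadratic reciprocity gives $r_{ij}+r_{ji}=\eps_i\eps_j$ unless $D_i$ or $D_j$ is $-4$. If $D_j=-4$, then $r_{ij}=\eps_i$.

By genus theory, every homomorphism $\Gamma_K^{ur}\to V$ has the form $\phi_c=\sum\chi_ic_i$ for a \emph{colouring} $c\in V^n$. It is surjective exactly when the $c_i$ span $V$ affinely. From now on, \emph{spanning} means affinely spanning. We call $c$ a \emph{solution} if
\begin{equation}\label{eq:sol}
\sum_{j\ne i}r_{ij}\,Q(c_j-c_i)=0\qquad(1\le i\le n).
\end{equation}
The next lemma is a form of the classical description of central extensions of the genus field \cite{Fr}.

\begin{lemma}\label{lem:lift}
The map $\phi_c$ lifts to a homomorphism $\Gamma_K^{ur}\to H$ if and only if $c$ is a solution.
\end{lemma}

\begin{proof}
Suppose there is a lift. Let $\Gamma$ be the maximal pro-$2$ quotient of $\Gamma_K^{ur}$ and $\Phi$ its Frattini subgroup. The lift factors through $\overline\Gamma=\Gamma/\Phi^2[\Phi,\Gamma]$, and the corresponding field is Galois over $\QQ$. In its Galois group over $\QQ$, choose an involution $\tau_j$ generating an inertia group at $p_j$, for each $j$.

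Fix $i$. The elements $\gamma_j=\tau_i\tau_j$ with $j\ne i$ give a basis of $\Gamma/\Phi$, and $\tau_i$ inverts each of them. So conjugation by $\tau_i$ is $\gamma\mapsto\gamma\lambda(\gamma)$, where $\lambda$ is the homomorphism from $\Gamma/\Phi$ to the centre of $\overline\Gamma$ with $\lambda(\gamma_j)=\gamma_j^2$. A Frobenius element at $p_i$ commutes with $\tau_i$. After multiplying it by $\tau_i$ if necessary, it lies in $\overline\Gamma$ and is congruent to $\prod\gamma_j^{r_{ij}}$ modulo $\Phi$. Thus $\prod\gamma_j^{2r_{ij}}=1$. As $\phi_c(\gamma_j)=c_j-c_i$, the image of this relation in $H$ is \eqref{eq:sol}.

Conversely, let $c$ be a solution and $f\in W$. We must show that $\phi_c^*f=0$ in $H^2(\Gamma_K^{ur},\FF)$. Let $E$ be the central extension of $\FF^n$ by $\FF$ with squaring map $s\mapsto\sum_{i<j}s_is_jf(c_i-c_j)$. By \eqref{eq:id}, it suffices to lift $\chi=(\chi_i):\Gal(\overline\QQ/\QQ)\to\FF^n$ to $E$ in such a way that the restriction to $K$ is unramified.

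The $i$th basis vector lifts to an involution $\tilde\tau_i\in E$. By \eqref{eq:sol}, this involution commutes with the lifts of the vector with entries $r_{ij}$ for $j\ne i$ and $0$ at $i$. So at $p_i$ there is a local lift of $\chi$, namely the product of $\tilde\tau_i^{\chi_i}$ and an unramified homomorphism. At the other finite primes there is an unramified local lift. The obstruction in the Brauer group of $\QQ$ vanishes at all finite places, hence vanishes, and a global lift exists. After twisting by a quadratic Dirichlet character, it agrees with our local lifts on all inertia groups at finite primes. It is then unramified over $K$.
\end{proof}

\begin{lemma}\label{lem:cup}
If $G(\cX)$ is unramified over $K$, then there is a spanning solution $c$ such that, whenever $x,y,x+y\in\cX$,
\begin{equation}\label{eq:cup}
\sum_i\eps_ix(c_i)y(c_i)=\Big(\sum_i\eps_ix(c_i)\Big)\Big(\sum_i\eps_iy(c_i)\Big).
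\end{equation}
\end{lemma}

\begin{proof}
A surjection onto $G(\cX)$ induces $\phi_c$ for some spanning solution $c$. Pull $x$ and $y$ back to $\Spec\mathcal O_K$. By (A),
\[x^2y+xy^2=(x+y)^3+x^3+y^3=0.\]
For $i\ne j$, (B) gives $\chi_i^2\chi_j=r_{ji}$, except that $\chi_i^2\chi_j=0$ when $D_j=-4$. In all cases $\chi_i^2\chi_j+\chi_i\chi_j^2=\eps_i\eps_j$. By bilinearity, $x^2y+xy^2=\sum_{i\ne j}\eps_i\eps_jx(c_i)y(c_j)$, which gives \eqref{eq:cup}.
\end{proof}

\section{The density of the obstruction}\label{sec:main}

\subsection{A random model and a family of forms}
Fix $0\le m<n$ and prime discriminants $D_1,\dots,D_m$, the even one, if any, being $D_1$. These determine $\eps_i$ and $r_{ij}$ for $i,j\le m$. The \emph{free bits} are the $\eps_i$ with $i>m$ and the $r_{ij}$ with $i>m$ and $j<i$. There is one exception: if $D_1=-4$, then for $i>m$ we set $r_{i1}=\eps_i$ and take $r_{1i}$ as a free bit instead. The remaining entries are given by $r_{ji}=r_{ij}+\eps_i\eps_j$. A \emph{model} is obtained by choosing the free bits independently and uniformly, and conditioning on $\sum\eps_i=1$.

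\begin{prop}\label{prop:leg}
Choose $K$ uniformly among the imaginary quadratic fields with $|D|\le N$. For a suitable random numbering of the $D_i$, the law of $(n,\eps,r)$ is within $o(1)$ in total variation of a mixture of models with $n\ge\frac12\log\log N$ and $m\le\sqrt{2n}$.
\end{prop}

For $S\subset V$ and $v\in S$, let $\cD_S(v)$ be the space of functions $u\mapsto f(u-v)$ on $S$, with $f\in W$. Its dimension $d_S(v)$ is the dimension of the span of $Q(S-v)$. The \emph{weight} of $S$ is
\[w(S)=\sum_{v\in S}2^{-d_S(v)}.\]
Let $\cF_S$ be the space of functions on $S$ spanned by $W$ and the affine functions, taken modulo constants. Each $\cD_S(v)$ embeds in $\cF_S$. Let $\Lambda_S$ be the space of symmetric functions $P:S\times S\to\FF$ with $P(v,\cdot)\in\cD_S(v)$ for all $v$. For $e\in\FF^S$ put
\[\Theta_P(e)=\sum_{\{u,v\}\subset S}e_ue_vP(u,v).\]

We now specify $V$. Let $t=h-1$ and $V=V_1\oplus\dots\oplus V_h$, where the \emph{block} $V_a=\FF^2$ has coordinates $x_a,y_a$. Put
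\[S_0=\{v:\ x_a(v)y_a(v)=0\text{ for all }a\le t\}.\]
Let $\mu$ be the product measure on $S_0$ which is uniform on $V_h$ and which gives $(0,0),(1,0),(0,1)$ the masses $\frac12,\frac14,\frac14$ in each other block. We drop the subscript $S_0$ from $\cD$, $d$, $\cF$ and $\Lambda$. For a subspace $I\subset\cF$, let $\Ent(I)$ be the entropy, in bits, of the partition of $(S_0,\mu)$ defined by the functions in $I$.

\begin{prop}\label{prop:forms}
For all large $h$ there is a space $W$ of dimension $2h$ with the following properties.
\begin{enumerate}
\item[(i)] Every spanning $S\subset V$ has $w(S)\le1$, with equality for at most $5^t$ sets. Each of these has $|\Lambda_S|\le2^{8h}$ and maps onto $\FF^t$ under $(x_1,\dots,x_t)$.
\item[(ii)] We have $2^{-d(v)}=\mu(v)$ for $v\in S_0$, and $\dim\cF=3h+1$.
\item[(iii)] If $0\ne I\ne\cF$, then $\EE_\mu\dim(I\cap\cD(v))<\Ent(I)$.
\item[(iv)] At most four permutations of $S_0$ preserve both $\mu$ and $\cF$.
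\end{enumerate}
\end{prop}

\subsection{Counting solutions}
In this subsection $(V,W)$ is arbitrary and fixed. Limits are taken as $n\to\infty$, uniformly over models with $m\le\sqrt{2n}$. The \emph{parity vector} of a colouring $c$ with image $S$ is the vector $e\in\FF^S$ with $e_v=\sum_{c_i=v}\eps_i$. If $w(S)=1$, we call $c$ \emph{typical} when each $v\in S$ occurs with frequency within $n^{-1/4}$ of $2^{-d_S(v)}$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] A colouring $c$ with image $S$ is a solution with probability at most $C^{m+1}\prod_i2^{-d_S(c_i)}$, where $C$ depends only on $(V,W)$.
\item[(b)] Let $w(S)=1$ and $\mathcal E\subset\FF^S$. The expected number of solutions with image $S$ and parity vector in $\mathcal E$ tends to
\[\EE_e\Big[1_{\mathcal E}(e)\sum_{P\in\Lambda_S}(-1)^{\Theta_P(e)}\Big],\]
where $e$ is uniform among the vectors with odd sum. The limit is the same if only typical solutions are counted.
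\end{enumerate}
\end{lemma}

\begin{proof}
(a) At the cost of a factor $2$, drop the conditioning on $\sum\eps_i$. Let $J$ contain one index of each colour, avoiding the index $1$ if possible. Fix all the free bits except those determining $r_{ij}$ for $i>m$, $i\notin J$, $j\in J$. For the indices $i>m$ outside $J$, the left sides of \eqref{eq:sol} are then independent and uniform on the spans of the sets $Q(S-c_i)$. Ignoring the other $m+O(1)$ equations gives the bound.

This argument needs a change when $D_1=-4$ and $1$ is the only index of its colour. We then apply it to $S\setminus\{c_1\}$. Whenever this lowers the dimension of the $i$th span, it lowers it by one, and the $i$th equation forces $\eps_i=r_{i1}=0$. Averaging over the signs restores the missing factors $\frac12$.

(b) Suppose first that every colour in $S$ occurs at an index larger than $m$, and fix the signs. By orthogonality, the probability that $c$ is a solution is
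\[\prod_i2^{-d_S(c_i)}\sum_{\lambda_i\in\cD_S(c_i)}\EE\,(-1)^{\sum_{i\ne j}r_{ij}\lambda_i(c_j)}.\]
Assume $D_1\ne-4$. A term vanishes unless $\lambda_i(c_j)=\lambda_j(c_i)$ whenever $\max(i,j)>m$. This means that $\lambda_i=P(c_i,\cdot)$ for some $P\in\Lambda_S$. The exponent is then $\sum_{i<j}\eps_i\eps_jP(c_i,c_j)=\Theta_P(e)$. If $D_1=-4$, the free bits $r_{1j}$ force $\lambda_1=0$, and the other $\lambda_i$ are as before. Since $r_{i1}=\eps_i\eps_1$, the exponent is again $\Theta_P(e)$.

Summing over $c$ with the weights $\prod2^{-d_S(c_i)}$ amounts to choosing the $c_i$ independently from a probability measure with support $S$. Then $c$ is typical with probability tending to $1$. Also $e$ tends in law to the uniform vector with odd sum, because the number of $i$ with $\eps_i=1$ tends to infinity in probability. Finally, the colourings that miss a colour at the indices $i>m$ have exponentially small total weight. By (a) they contribute $o(1)$.
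\end{proof}

\begin{lemma}\label{lem:prod}
Let $(V,W)$ be a direct sum of pairs $(V^a,W^a)$, and let $S=\prod S^a$. Suppose that $\bigcap_{v\in S^a}\cD_{S^a}(v)=0$ in $\cF_{S^a}$ for every $a$. Then $\Lambda_S=\bigoplus_a\Lambda_{S^a}$.
\end{lemma}

\begin{proof}
Separate one factor from the rest and write
\[P((v,v'),(u,u'))=P_1(v,v';u)+P_2(v,v';u'),\]
with $P_1(v,v';\cdot)\in\cD_{S^a}(v)$. Fix $v_1',v_2'$ and put $g_v=P_1(v,v_1';\cdot)+P_1(v,v_2';\cdot)$. The symmetry of $P$ gives
\[g_v(u_1)+g_v(u_2)=\sum_{i,j\in\{1,2\}}P_2(u_i,u';v_j'),\]
which does not depend on $v$. So the class of $g_v$ lies in every $\cD_{S^a}(v)$ and is zero. As $g_v(v)=0$, we get $g_v=0$. Thus $P$ is a sum of functions on the sets $S^a\times S^a$. Each of them is symmetric, as one sees by taking $u=v$ in the other factors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}
Take $W$ from Proposition \ref{prop:forms}. Choose $12h$ two-element subsets $\{a,b\}$ of $\{1,\dots,t\}$. Let $\cX$ consist of $x_1,\dots,x_t$ and the $12h$ corresponding sums $x_a+x_b$, and put $G=G(\cX)$. The groups $H$ and $G$ have the stated shape. By Proposition \ref{prop:leg} we may work in a model.

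\medskip\noindent\emph{The group $G$ is rarely unramified.}
We bound the expected number of spanning solutions that satisfy \eqref{eq:cup} for the $12h$ pairs $(x_a,x_b)$. By Lemma \ref{lem:count}(a), an image $S$ with $w(S)<1$ contributes at most $C^{m+1}w(S)^n=o(1)$.

If $w(S)=1$, then by (i) the functions $1$, $x_a$, $x_ax_b$ are linearly independent on $S$. So a uniform vector $e$ with odd sum satisfies the $12h$ conditions with probability $2^{-12h}$. By Lemma \ref{lem:count}(b) and (i), the total is at most
\[5^t\,2^{8h}\,2^{-12h}+o(1)\le2^{-h}+o(1).\]
Lemma \ref{lem:cup} now gives part (2).

\medskip\noindent\emph{The first moment for $H$.}
By (ii), $w(S_0)=1$. Let $\cN$ be the number of typical solutions with image $S_0$. By Lemma \ref{lem:lift}, $H$ is unramified if $\cN>0$. By Lemma \ref{lem:count}(b),
\[\EE\cN\to\beta:=|\Lambda|\cdot\Pr\nolimits_e\big(\Theta_P(e)=0\text{ for all }P\in\Lambda\big).\]
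Let $Y\subset\FF^{S_0}$ be the space of vectors orthogonal to $W$ and to the affine functions. For $e'\in Y$ we have $\sum_ue'_uP(v,u)=0$ for all $v$, so
\[\Theta_P(e+e')=\Theta_P(e)+\Theta_P(e').\]
The functions $P(v,u)=f(u-v)$ with $f\in W$ form a copy of $W$ in $\Lambda$, since $S_0-S_0=V$. For these, $\Theta_P$ vanishes on $Y$ by \eqref{eq:id}. Hence the common kernel of all the $\Theta_P$ on $Y$ has index at most $|\Lambda|/|W|$.

The vectors with odd sum form $|\cF|$ cosets of $Y$. Among these, $|S_0|$ distinct cosets contain a standard basis vector, and every $\Theta_P$ vanishes at such a vector. Therefore
\begin{equation}\label{eq:beta}
\beta\ge\frac{|S_0|\,|W|}{|\cF|}=\frac{4\cdot3^t\cdot4^h}{2^{3h+1}}=\Big(\frac32\Big)^t.
\end{equation}

\medskip\noindent\emph{The second moment for $H$.}
A pair of solutions is a solution for $(V\oplus V,W\oplus W)$. We sort the pairs counted by $\cN^2$ according to their image $T\subset S_0\times S_0$, which projects onto both factors.

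Suppose $T=S_0\times S_0$. We have $\bigcap_v\cD(v)=0$, since a line $I$ in this intersection would contradict (iii). So $\Lambda_T=\Lambda\oplus\Lambda$ by Lemma \ref{lem:prod}. The two marginals of a uniform vector with odd sum in $\FF^T$ are independent and uniform with odd sum. By Lemma \ref{lem:count}(b), this $T$ contributes at most $\beta^2+o(1)$.

If $T$ is the graph of a permutation as in (iv), it contributes at most $\EE\cN$.

Consider any other $T$. There are polynomially many possible empirical distributions $\pi$ on $T$, and at most $2^{n\Ent(\pi)}$ pairs have a given one. By Lemma \ref{lem:count}(a) and compactness, $T$ contributes $o(1)$ provided that
\begin{equation}\label{eq:exp}
\Ent(\pi)-\EE_\pi d_T<0
\end{equation}
for every probability measure $\pi$ on $T$ with both marginals equal to $\mu$.

Let $I\subset\cF$ consist of those $\varphi$ for which there is $\varphi'\in\cF$ with $\varphi(u)=\varphi'(u')$ on $T$, up to a constant. Then
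\[d_T(v,v')\ge d(v)+d(v')-\dim(I\cap\cD(v)).\]
By (ii), $\Ent(\mu)=\EE_\mu d$. So the left side of \eqref{eq:exp} is at most
\[\EE_\mu\dim(I\cap\cD(v))-\iota,\]
where $\iota=2\Ent(\mu)-\Ent(\pi)$ is the mutual information of the two coordinates. The functions in $I$ are determined by either coordinate, so $\iota\ge\Ent(I)$. If $0\ne I\ne\cF$, then \eqref{eq:exp} follows from (iii). If $I=0$, it holds because $\pi\ne\mu\times\mu$. If $I=\cF$, then $\varphi\mapsto\varphi'$ is an automorphism of $\cF$. As $\cF$ separates points, $T$ is then the graph of a permutation preserving $\mu$ and $\cF$, which we have excluded.

We conclude that $\EE\cN^2\le\beta^2+4\beta+o(1)$. By Cauchy--Schwarz and \eqref{eq:beta},
\[\Pr(\cN>0)\ge\frac{\beta}{\beta+4}-o(1)\ge1-6\Big(\frac23\Big)^h-o(1).\]
This proves part (1).\qed

\begin{remark}
For $q$ prime one can build $G$ from $\Aut(\PSL(2,q^2))$ instead. Its obstruction class is $a^2\cup b$ for a basis $a,b$ of the characters of its outer automorphism group \cite[\S2]{CS}. For each chosen pair, glue two copies of this group to $H$ so that the class pulls back to $x_a^2x_b$ and to $x_ax_b^2$. Then \eqref{eq:cup} is again forced, and the same bounds hold with kernel $\PSL(2,q^2)^{24h}$.
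\end{remark}

\section{The Legendre symbols of a random discriminant}\label{sec:leg}

We prove Proposition \ref{prop:leg} from two known estimates. The first is \cite[Lemma 15]{Ka}: for complex coefficients $\alpha_p,\alpha'_{p'}$ of modulus at most $1$, summing over odd primes,
\begin{equation}\label{eq:bil}
\sum_{p,p'\ge z,\ pp'\le Z}\alpha_p\alpha'_{p'}\Big(\frac p{p'}\Big)\ll Zz^{-1/8}\log Z.
\end{equation}
The second combines Page's theorem with the prime number theorem for characters \cite[\S\S14, 20]{Da}. There is an absolute $c_0>0$ such that at most one real primitive character of conductor at most $R$ has a real zero larger than $1-c_0/\log R$. Every other real primitive character $\chi\ne1$ of conductor at most $R$ satisfies
\begin{equation}\label{eq:pnt}
\sum_{p\le Z}\chi(p)\log p\ll Z^{1-c_0/\log R}+Ze^{-c_0\sqrt{\log Z}}\qquad\text{for }\log Z\ge(\log R)^2.
\end{equation}
The conductor of the exceptional character, when there is one, tends to infinity with $R$.

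\begin{proof}[Proof of Proposition \ref{prop:leg}]
Put $L=\log\log N$, $z_0=\exp(L^3)$, $z_1=\exp(L^{10})$ and $R=8z_0^{2L}$. Consider fundamental discriminants of both signs with $|D|\le N$. Number the primes of $D$ up to $z_1$ in increasing order as $p_1,\dots,p_m$, and number the others in random order.

By the Hardy--Ramanujan theorem and Markov's inequality, all but $o(N)$ discriminants have $L/2\le n\le2L$ and $m\le\sqrt L$. We keep only these. We also discard those $D$ for which the odd part of the exceptional conductor divides $\prod_{p_j\le z_0}p_j$. There are $o(N)$ of them.

Fix $n$, $m$, the even prime discriminant if there is one, and the values of $\eps_i$ and $r_{ij}$ for $i,j\le m$. Let $\psi$ be a non-trivial character of the group of free bits. We claim that the sum of $\psi$ over the corresponding tuples $(p_1,\dots,p_n)$ is $O(Ne^{-L^3/9})$. Split the sum according to the number of primes that are at most $z_0$.

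Suppose that $\psi$ involves a free bit $r_{ij}$ with $p_j>z_0$. Fix all the primes other than $p_i$ and $p_j$. The sum over these two has the form \eqref{eq:bil} with $z=z_0$, where $Z\le N/\prod_{k\ne i,j}p_k$.

Otherwise, fix all the primes except one $p_i>z_1$ whose bits occur in $\psi$. As a function of $p_i$, the summand is a constant times a real character of conductor at most $R$. This character is non-trivial, because distinct free bits give independent characters. It is not exceptional, by the choice of the discarded set. By \eqref{eq:pnt} and partial summation, the sum over $p_i$ is $O(Ze^{-L^4})$, where $Z\le N/\prod_{k\ne i}p_k$. Requiring $p_i$ to differ from the other primes changes this by $O(n)$, which is negligible since $Z>z_1$.

In both cases the sum of $Z$ over the fixed primes is at most $N(1+\sum_{p\le N}1/p)^{2L}=Ne^{O(L\log L)}$. The claim follows.

There are only $2^{O(L^2)}$ choices for the fixed data and for $\psi$. By Fourier inversion, the free bits are therefore uniform given the fixed data, up to an error $o(1)$ in total variation. It remains to condition on $D<0$, which has probability $\frac12+o(1)$.
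\end{proof}

\section{The construction of the quadratic forms}\label{sec:forms}

We prove Proposition \ref{prop:forms}. In this section limits are taken as $h\to\infty$. Put
\[f_a=x_ay_a\quad(a\le t),\qquad f_h=x_h^2+x_hy_h+y_h^2,\qquad W_0=\langle f_1,\dots,f_h\rangle.\]
Choose independent uniform quadratic forms $g_1,\dots,g_h$ on $V$, and let $W=W_0+\langle g_1,\dots,g_h\rangle$. Write $b=(b_{g_1},\dots,b_{g_h})$ and $\rho=6\lceil\sqrt h\,\rceil$. An \emph{axis space} is the span of one coordinate vector from each block $V_a$ with $a\le t$. Let $\Sigma$ be the group of linear maps that permute the blocks and the forms $f_a$. It has order $6\cdot2^tt!$.

\begin{lemma}\label{lem:gen}
With probability tending to $1$, we have $\dim W=2h$ and the following hold.
\begin{enumerate}
\item[(G1)] For $f\in W\setminus W_0$, the restriction of $b_f$ to any sum of blocks has radical of dimension at most $\rho$.
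\item[(G2)] For $z\ne0$ and $\zeta\in\FF^h$, we have $\mu\{v:b(z,v)=\zeta\}\le2^{\rho-h}$.
\item[(G3)] For every linear map $\lambda:W\to V^\vee$, the points $v$ for which $\{f:\lambda(f)=b_f(v,\cdot)\}$ has image of dimension at least $h/3$ in $W/W_0$ span a linear space of dimension at most $36$.
\item[(G4)] No $\sigma\ne1$ in $\Sigma$ preserves the space of polar forms of $W$.
\item[(G5)] If $\ell_1,\dots,\ell_h$ are linear forms on an axis space, not all zero, then the function $\sum\ell_sg_s$ has degree $3$ on that space.
\end{enumerate}
\end{lemma}

\begin{proof}
For the union bounds we index $W$ by $W_0\oplus\FF^h$. That $\dim W=2h$ follows from the estimate for (G1). We use that $\FF^k$ has at most $4\cdot2^{j(k-j)}$ subspaces of dimension $j$.

(G1) A uniform alternating form has radical of dimension at least $\rho$ with probability at most $4\cdot2^{-\binom\rho2}$. There are at most $2^{3h}$ cases to consider.

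(G2) Let $j=\rho/6$ and let $X$ be the measure in question. Expand $X^j$ as a sum over $v_1,\dots,v_j$. Every point has mass at most $2^{-h}$, so the span of $z,v_1,\dots,v_{i-1}$ has mass at most $2^{j-h}$. For $v_i$ outside this span, $b(z,v_i)$ is uniform and independent of the earlier values. Hence $\EE X^j\le2^{(j+1-h)j}$, and $X>2^{\rho-h}$ with probability at most $2^{-4h}$. There are $2^{3h}$ pairs $(z,\zeta)$.

(G3) Let $k=\lceil h/3\rceil$. A failure provides $\lambda$, linearly independent points $v_1,\dots,v_{37}$, and $k$-dimensional subspaces $E_i$ meeting $W_0$ trivially, such that $\lambda(f)=b_f(v_i,\cdot)$ for $f\in E_i$. There are $2^{4h^2+37k(2h-k)+O(h)}$ choices for these data. Testing the equations on a complement of $\langle v_1,\dots,v_{37}\rangle$ shows that they hold with probability at most $2^{-37k(2h-37)}$. The product is $2^{4h^2-37k^2+O(h)}=o(1)$.

(G4) Let $M$ be the space of alternating forms modulo the polar forms of $W_0$. Given $\sigma\ne1$, choose $z$ in a block $V_a$ with $\sigma z\ne z$. Choose one vector $u\ne0$ in each block other than $V_a$, $\sigma V_a$, $\sigma^{-1}V_a$. The functionals $\omega\mapsto\omega(\sigma z,\sigma u)+\omega(z,u)$ on $M$ are independent and vanish on the fixed space of $\sigma$. So that space has codimension at least $h-3$.

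If $\sigma$ preserves the span of the $b_{g_s}$ in $M$, then either it fixes them all, or it sends one of them to a linear combination involving another. This has probability at most $2^{-h(h-3)}+h2^h/|M|$, which is $o(1/|\Sigma|)$.

(G5) There are at most $2^{k(t+h)}$ tuples $(\ell_s)$ of rank $k$. For each of them, the cubic part of $\sum\ell_sg_s$ is uniform in a space of dimension $\binom t3-\binom{t-k}3\ge\frac kt\binom t3$. Sum over $k\ge1$ and over the $2^t$ axis spaces.
\end{proof}

Fix $g_1,\dots,g_h$ as in the lemma. We first study the weight $w_0$ attached to $W_0$.

\begin{lemma}\label{lem:blocks}
Every $S\subset V$ has $w_0(S)\le2^h$. If equality holds, then $S=\prod S_a$, where $S_h=V_h$ and each other $S_a$ is $V_a$, the complement of a point, or a line parallel to an axis.
\end{lemma}

\begin{proof}
By inspection, a subset of one block has weight at most $2$, with equality exactly for the sets listed. We argue by induction on the number of blocks, computing dimensions with respect to $W_0$. Write $v=(v',v_a)$. Let $S'$ be the projection of $S$ away from $V_a$, with fibres $S_{v'}\subset V_a$. Then
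\[d_S(v)\ge d_{S'}(v')+d_{S_{v'}}(v_a),\]
which gives the bound. If the bound is attained, then $S'$ is a product, every fibre has weight $2$, and the inequality is always an equality.

Suppose that some fibre $S_{v'}$ is not $V_a$. It contains points $v_a$ with $d_{S_{v'}}(v_a)=0$: one if it has three elements, and two if it is a line. For such a point, equality says that $f_a(u_a-v_a)$ depends only on $u'$ for $u\in S$. This function equals $1$ at just one point of $V_a$, and every fibre has at least two points. So it vanishes on $S$. Hence every fibre is contained in $S_{v'}$. The same argument then applies to every fibre, so they are all equal.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $U_0\subset W_0$ be a subspace. For $f\in U_0$, let $F_f$ be the sum of $f$ and an affine function, depending linearly on $f$. Let $Z$ be the set of common zeros of the $F_f$, and put $\nu(v)=\#\{f\in U_0:F_f=f(\cdot-v)\}$. If $F$ is the sum of an element of $W\setminus W_0$ and an affine function, then
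\[\sum_{v\in Z}\nu(v)\le4^h,\qquad\Big|\sum_{v\in Z}\nu(v)(-1)^{F(v)}\Big|\le3^h2^{\rho/2}.\]
\end{lemma}

\begin{proof}
The first sum is at most $2^hw_0(Z)$. The second is
\[\sum_{f\in U_0}\frac1{|U_0|}\sum_{f'\in U_0}\ \sum_{v:\,F_f=f(\cdot-v)}(-1)^{F(v)+F_{f'}(v)}.\]
The innermost range is empty or a coset of the sum of the blocks not occurring in $f$. If there are $j$ such blocks, this quadratic Gauss sum has absolute value at most $2^{j+\rho/2}$ by (G1). Finally, $\sum_j\binom hj2^j=3^h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}(i)]
Let $S$ be spanning. For $f\in W$, at most one sum $F_f$ of $f$ and an affine function vanishes on $S$. Let $U$ be the space of those $f$ for which $F_f$ exists. Put $U_0=U\cap W_0$ and $k=\dim U/U_0$. For $v\in S$ let
\[W_v=\{f\in W:f(S-v)=0\}=\{f\in U:F_f=f(\cdot-v)\},\]
so that $w(S)=4^{-h}\sum_v|W_v|$.

If $k=0$, then $w(S)=2^{-h}w_0(S)\le1$. We show that $w(S)\le\frac12+o(1)$ when $k\ge1$. Detecting the equations $F_f=0$ for $f\in U/U_0$ by characters, Lemma \ref{lem:gauss} gives
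\begin{equation}\label{eq:mass}
\sum_{v\in S}|W_v\cap W_0|\le2^{-k}4^h+3^h2^{\rho/2}.
\end{equation}

Suppose $1\le k\le h/2$. By (G1), each $f\in U\setminus W_0$ lies in at most $2^\rho$ of the spaces $W_v$. These $f$ contribute at most $2^{3h/2+\rho}=o(4^h)$, and the claim follows from \eqref{eq:mass}.

Suppose $k>h/2$. Call $v$ exceptional if the image of $W_v$ in $W/W_0$ has dimension at least $h/3$. By \eqref{eq:mass}, the other points contribute $O(2^{h/3}3^h2^{\rho/2})$, which is $o(4^h)$ since $3\cdot2^{1/3}<4$. Apply (G3) to a linear map $\lambda$ extending $f\mapsto(\text{linear part of }F_f-f)$. It shows that there are at most $2^{36}$ exceptional points.

By (G2), the map $b(z,\cdot)$ has rank at least $h-\rho$ for $z\ne0$. Hence $\{f\in W:b_f(z,\cdot)=0\}$ has dimension at most $h+\rho$. For $z=v-v'$ this space contains $W_v\cap W_{v'}$, so
\[d_S(v)+d_S(v')\ge h-\rho\qquad(v\ne v').\]
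Thus all exceptional points but at most one contribute $o(1)$ to $w(S)$ in total. The remaining one contributes at most $\frac12$, because $f_h$ is anisotropic on $V_h$ and cannot vanish on the spanning set $S-v$. This proves the claim.

So $w(S)\le1$ always. If $w(S)=1$, then $k=0$ and $S$ is a product as in Lemma \ref{lem:blocks}. No factor is a line, since $S$ is spanning. There are $5^t$ such products, and each maps onto $\FF^t$.

It remains to bound $\Lambda_S$ for these sets. For $P\in\Lambda_S$, the function $P(v,\cdot)$ comes from an element of $W$ which is unique modulo $W_0$. Write its class as $\sum_s\varphi_s(v)g_s$. We claim that $\varphi=(\varphi_s)$ is constant on each coset of an axis space $A$ contained in $S$. Identify the coset with $A$. Since $W_0$ vanishes on $A$,
\[P(v,u)=\sum_s\varphi_s(v)g_s(u+v)\qquad(u,v\in A).\]
By (G5), the $g_s$ are independent modulo affine functions on $A$. So $\varphi_s(v)$ is a fixed linear combination of the values $P(v,u)$. By the symmetry of $P$, it follows that $\varphi_s$ is the sum of an affine function and some $\sum_{s'}\alpha_{ss'}g_{s'}$. For each $z\in A$, the function
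\[P(v,z)+P(v,0)=\sum_s\varphi_s(v)\big(g_s(z)+b_{g_s}(v,z)\big)\]
has degree at most $2$ in $v$. By (G5), $\sum_s\alpha_{ss'}b_{g_s}(\cdot,z)=0$ on $A$ for all $z$ and $s'$, so $\alpha=0$. Thus $\varphi$ is affine. Now $P(v,0)=P(0,v)$ reads $\sum_s(\varphi_s(v)+\varphi_s(0))g_s(v)=0$, and (G5) shows that $\varphi$ is constant.

Any two points of $S$ with the same component in $V_h$ are joined by a chain of such cosets. So there are at most $2^{4h}$ possibilities for $\varphi$. The elements $P$ with $\varphi=0$ form the space $\Lambda_S$ for $W_0$. Each block satisfies the hypothesis of Lemma \ref{lem:prod}, and has at most $2^4$ such functions. Hence there are at most $2^{4h}$ elements with $\varphi=0$, and $|\Lambda_S|\le2^{8h}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}(ii)]
Apply Lemma \ref{lem:gauss} with $U_0=\langle f_1,\dots,f_t\rangle$ and $F_f=f$. Then $Z=S_0$ and $\nu=4^h\mu$. So for $F$ as in that lemma,
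\begin{equation}\label{eq:bias}
|\EE_\mu(-1)^F|\le(3/4)^h2^{\rho/2}=o(1).
\end{equation}
In particular $F$ is not constant on $S_0$.

Let $\cF_0\subset\cF$ be spanned by $W_0$ and the linear forms. It consists of all sums of functions of single blocks, and has dimension $2t+3$. By \eqref{eq:bias}, $\cF/\cF_0\cong W/W_0$. Hence $\dim\cF=3h+1$. Also $W_v\subset W_0$, so $W_v$ is spanned by the $f_a$ with $a\le t$ and $v_a=0$. Thus $2^{-d(v)}=4^{-h}\nu(v)=\mu(v)$.
\end{proof}

Call a \emph{quarter set} a set $\{u\in S_0:u_a=p\}$, where $p\in V_a$ has mass $\frac14$. A non-constant function of one block has bias $|\EE_\mu(-1)^\varphi|$ equal to $0$ or $\frac12$. Together with \eqref{eq:bias}, this shows that every non-zero $\varphi\in\cF$ has bias at most $\frac12$. Equality holds exactly for the indicator functions of quarter sets.

\begin{proof}[Proof of Proposition \ref{prop:forms}(iii)]
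Put $\theta(k)=\log_2(1+2^{k+\rho-h})$ and $\kappa=\dim\cF/I$. Write $\eta=\EE_\mu\dim(I\cap\cD(v))$. We shall prove
\begin{align}
\eta&\le\tfrac12\Ent(I)+\theta(\dim I),\label{eq:a}\\
\eta&\le\Ent(\mu)-\kappa+\theta(\kappa),\label{eq:b}\\
\Ent(I)&\ge\Ent(\mu)-\theta(\kappa).\label{eq:c}
\end{align}

These suffice. If $\dim I\le0.9h$, then $\theta(\dim I)=o(1)$. The bound on biases gives $\Ent(I)>0.8$, so \eqref{eq:a} applies. If $0.9h\le\dim I\le1.1h$, then $\theta(\dim I)\le0.1h+o(h)$. Since $\Ent(\mu)=\frac32t+2$, \eqref{eq:c} gives $\Ent(I)\ge0.4h-o(h)$, and \eqref{eq:a} applies again. Otherwise $1\le\kappa\le1.9h+1$. In this range $2\theta(\kappa)<\kappa$, and we use \eqref{eq:b} and \eqref{eq:c}.

To prove \eqref{eq:a}, let $I_a$ be the space of $a$th components of those elements of $I\cap\cF_0$ that involve only the first $a$ blocks. The chain rule for entropy gives $\Ent(I)\ge\sum_a\Ent(I_a)$. Considering the last block involved in each element, we also have
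\[\dim(I\cap\cD(v)\cap\cF_0)\le\#\{a:\ 0\ne f_a(\cdot-v_a)\in I_a\}.\]
The class $f_a(\cdot-v_a)$ is non-zero exactly when $v_a$ has mass $\frac14$. It is then the indicator of a quarter set, and distinct $v_a$ give distinct sets. If $I_a$ contains $k$ such indicators, then $a$ is counted with probability $k/4$, while $\Ent(I_a)\ge k/2$. So the part of $I\cap\cD(v)$ in $\cF_0$ contributes at most $\frac12\Ent(I)$ to $\eta$.

Next let $\varphi\in\cF\setminus\cF_0$, and count the pairs $(f,v)$ with $f(\cdot-v)=\varphi$ in $\cF$. The form $f$ lies in a fixed coset of $W_0$, and by (G1) each $f$ occurs for at most $2^\rho$ points $v$. Each $v$ with $\varphi\in\cD(v)$ occurs for $4^h\mu(v)$ forms. Hence $\mu\{v:\varphi\in\cD(v)\}\le2^{\rho-h}$. By Jensen's inequality, the image of $I\cap\cD(v)$ in $\cF/\cF_0$ has expected dimension at most $\theta(\dim I)$. This proves \eqref{eq:a}.

For the other two inequalities we use $I^\perp\subset\cF^\vee$, which has dimension $\kappa$. Let $\xi\in I^\perp$ be non-zero, and let $z\in V$ be its restriction to the linear forms. The condition $\xi\perp\cD(v)$ says that $\xi(f)=b_f(z,v)$ for all $f\in W$. This is impossible if $z=0$, and by (G2) it has probability at most $2^{\rho-h}$ otherwise. Now
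\[\dim(I\cap\cD(v))=d(v)-\kappa+\dim(I^\perp\cap\cD(v)^\perp),\]
so Jensen's inequality gives \eqref{eq:b}.

Finally, suppose that $v'\ne v$ lies in the same part as $v$ of the partition defined by $I$. Then $\xi(\varphi)=\varphi(v')-\varphi(v)$ defines a non-zero element of $I^\perp$ with $z=v'-v$. For a given $\xi$ this determines $v'$ from $v$ and prescribes $b(z,v)$. By (G2), the expected size of the part containing $v$ is at most $1+2^{\kappa+\rho-h}$. The conditional entropy $\Ent(\mu)-\Ent(I)$ is at most the logarithm of this quantity, which is \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}(iv)]
A permutation preserving $\mu$ and $\cF$ preserves biases, so it permutes the quarter sets. Two quarter sets are disjoint exactly when they are distinct and belong to the same block. The block $V_h$ has four of them and each other block has two. Hence the permutation is the composite of some $\sigma\in\Sigma$ with a translation by an element of $V_h$.

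The functions of degree at most $2$ on $V$ that vanish on $S_0$ are spanned by $f_1,\dots,f_t$. So preserving $\cF$ forces $\sigma$ to preserve the polar forms of $W$. By (G4), $\sigma=1$, and only the four translations remain.
\end{proof}

\end{document}
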